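\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[lined,boxed,ruled,algo2e,linesnumbered]{algorithm2e}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\depot}{\ensuremath{\mathsf{root}}\xspace}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\ensuremath{\mathsf{OPT}}\xspace}
\newcommand{\ALG}{\ensuremath{\mathsf{ALG}}\xspace}
\newcommand{\Tour}{\ensuremath{\mathsf{Tour}}\xspace}
\newcommand{\KTSP}{\textsf{$k$-TSP}\xspace}
\newcommand{\Reward}{\textsf{Stoch-Reward $k$-TSP}\xspace}
\newcommand{\Cost}{\textsf{Stoch-Cost $k$-TSP}\xspace}
\newcommand{\Joint}{\textsf{Stoch-Joint $k$-TSP}\xspace}
\newcommand{\Tout}{T_{\mathrm{out}}}

\newenvironment{proofof}[1]{\smallskip\noindent{\bf Proof of #1.}}%
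        {\hspace*{\fill}$\Box$\par\medskip}

\title{One Exchange Argument for Stochastic $k$-TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic \KTSP, a traveler leaves the root of a metric space and must
gather $k$ units of reward. Either the rewards of the vertices or their costs
are independent random variables, revealed on arrival. Jiang, Li, Liu and
Singla (ITCS 2020) proved that in both versions a fixed tour, computable in
polynomial time, is within a constant factor of the best adaptive policy. Their
proof has a separate algorithm and case analysis for each version. It relies on
the inequalities of Freedman, Chernoff and Jogdeo--Samuels, and on a dynamic
program.

We prove both theorems with one algorithm and one short exchange argument. The
only tools are the inequalities of Markov and Chebyshev and an approximation
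algorithm for deterministic \KTSP. The new ingredient is the ``affordable
reward'' of a vertex: its truncated reward, counted only when it is large
relative to its cost. The same proof covers a more general problem in which
rewards and costs are both random.
\end{abstract}

\section{Introduction}

A dairy sends out a tanker that must come back with a given quantity of milk.
The driver has a road map, but learns how much a farm can supply, or how long
loading will take, only at the farm gate. The dairy would like to print one
route and let the driver follow it until the order can be filled. How much
worse is this than replanning after every farm?

With one unit at each farm and no uncertainty, this is the \KTSP problem: find a
shortest tour from a given root through at least $k$ vertices of a metric. Garg
\cite{Garg05} gave a $2$-approximation for it. Under uncertainty, a policy that
replans is called \emph{adaptive} and a printed route is called
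\emph{non-adaptive}. The worst ratio between their optimal expected costs is the
\emph{adaptivity gap}.

Jiang, Li, Liu and Singla \cite{JLLS20} showed that the gap is constant for both
kinds of uncertainty, and that a good route can be found efficiently. This paper
gives a simpler proof of their results. We first state the problems and
theorems, and then explain which parts of the proof are inherited and which are
new. Throughout, approximation ratios are measured against the best adaptive
policy. Running times are polynomial when the distributions are listed
explicitly.

\subsection{\Reward}

\noindent\textbf{\Reward:} The input is a metric $(V,d)$, a vertex
$\depot\in V$, a target $k$, and the distributions of independent rewards
$R_v\in\mathbb{Z}_{\ge0}$. A policy starts at the root, sees $R_v$ when it
reaches $v$, and must collect total reward at least $k$. It pays the distance it
travels, and we minimize the expected payment.\footnote{We assume
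$\sum_v R_v\ge k$ always. Ene et al.\ \cite{ENS17} drop this assumption and
require a visit to every vertex when it fails. To reduce their setting to ours,
let $D$ be the length of a minimum spanning tree, and attach a new vertex of
reward $k$ to the root by an edge of length $D$. The optimum at most triples,
because a policy that has visited all of $V$ has already traveled at least $D$.
Conversely, the first trip along the new edge can be replaced by a tour of $V$
of length at most $2D$.}

\smallskip
Ene, Nagarajan and Saket \cite{ENS17} introduced this problem. They obtained
ratio $O(\log k)$ adaptively and $O(\log^2k)$ non-adaptively, and asked for a
constant. The main theorem of \cite{JLLS20} provides one.

\begin{theorem}[\cite{JLLS20}]\label{thm:reward}
\Reward has a polynomial-time non-adaptive $O(1)$-approximation algorithm.
\end{theorem}

\subsection{\Cost}

\noindent\textbf{\Cost:} The vertices now have independent costs
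$C_v\in\mathbb{R}_{\ge0}$, again seen on arrival. A policy must select $k$
vertices, and it has to be at a vertex to select it. It pays the distance it
travels plus the costs of the selected vertices.

\smallskip
This problem was introduced in \cite{JLLS20} as a metric version of a
Pandora's box problem \cite{Singla18}. It takes up the longer part of that paper.

\begin{theorem}[\cite{JLLS20}]\label{thm:cost}
\Cost has a polynomial-time non-adaptive $O(1)$-approximation algorithm.
\end{theorem}

We prove the two theorems together by working with a problem that contains both.

\smallskip
\noindent\textbf{\Joint:} Each vertex has a random \emph{outcome}
$(R_v,C_v)\in\mathbb{Z}_{\ge0}\times\mathbb{R}_{\ge0}$. Outcomes of different
vertices are independent, but $R_v$ and $C_v$ may be correlated. A policy must
select vertices of total reward at least $k$, and it pays as in \Cost.

\begin{theorem}\label{thm:joint}
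\Joint has a polynomial-time non-adaptive $O(1)$-approximation algorithm.
\end{theorem}

Theorem~\ref{thm:reward} is the case $C_v\equiv0$, and Theorem~\ref{thm:cost} is
the case $R_v\equiv1$. We have not seen Theorem~\ref{thm:joint} stated before.

\subsection{High-level Techniques}

\noindent\textbf{What we inherit.}
The algorithm works in phases with doubling budgets $B$, and the phases are
combined by the recurrence of \cite{ENS17}. Within a phase we use the two
devices of \cite{JLLS20}. We repeat a bi-criteria orienteering algorithm a
constant number of times at each truncation scale, and we keep the tours of two
adjacent scales, one ``rich'' and one ``poor''. Our probabilistic step follows
Ghuge, Gupta and Nagarajan \cite{GGN22}, who treat the knapsack case (a star
metric with no selection costs). They compare the items that only the adaptive
policy takes with the items that only the algorithm takes, and they bound the
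former by Markov's inequality. Their scales are classified by the derivative of
a fractional knapsack program, which is specific to the star.

\smallskip
\noindent\textbf{What is new.}
At scale $j$ let $r_v=\min\{R_v/2^j,1\}$. The \emph{affordable reward} $X_v$
equals $r_v$ if $C_v\le 2Br_v$, and is zero otherwise. Thus
\[
r_v\le X_v+\frac{C_v}{2B}
\qquad\text{and}\qquad
C_v\le 2BX_v\ \text{ whenever }X_v>0 .
\]
By the first inequality, a policy that spends at most $B$ gains little from
unaffordable vertices. By the second, a bounded amount of affordable reward can
be bought for $O(B)$. These two facts let us handle costs by the argument for
rewards.

In \cite{JLLS20}, richness for \Cost is defined relative to the number of
vertices still needed, which a non-adaptive algorithm does not know. This leads
to a dynamic program for choosing the scale, and to a case analysis based on the
Jogdeo--Samuels bound on medians. With affordable rewards, richness is a
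comparison with an absolute constant, and all of that disappears.

The argument for rewards also becomes shorter. We call a scale poor when one of
its own tours gains little, so no second orienteering algorithm is needed to
test it. Our scales increase without bound and never refer to $k$, so a poor
scale always exists. A single statement, Lemma~\ref{lem:exchange}, then replaces
the three-way case analysis that \cite{JLLS20} carries out for each problem. Its
proof needs neither martingales nor exponential tail bounds.

\subsection{Further Related Work}

The study of adaptivity gaps goes back to the work of Dean, Goemans and
Vondr\'ak on stochastic knapsack \cite{DGV04}. For its covering version,
Deshpande, Hellerstein and Kletenik \cite{DHK16} gave an adaptive constant-factor
algorithm. Stochastic orienteering, a maximization counterpart of our problems,
has an unbounded gap \cite{BN14}. Trading reward against a knapsack constraint
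at a fixed rate, as affordable rewards do, is a familiar device; Gupta et al.\
\cite{GKNR12} use it for that problem.

Since \cite{JLLS20}, simpler non-adaptive algorithms have been found for related
problems without a metric, namely score classification \cite{GGN22} and its
unweighted case \cite{PS22}. Theorems~\ref{thm:reward} and~\ref{thm:cost} have
been used as black boxes in online learning \cite{AGNZ23} and in Markov games
with switching costs \cite{LL21}, respectively. We know of no proof for general
metrics other than the original one.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation and states the one subroutine we need.
Section~\ref{sec:approach} gives the algorithm and its deterministic guarantee.
Section~\ref{sec:proof} contains the exchange argument and the proofs of the
theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Adaptive and Non-Adaptive Policies}

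Let $n=|V|$, and write $x(S)=\sum_{v\in S}x_v$ for any quantities $x_v$ indexed
by vertices. We assume that $k\ge1$ and that $R(V)\ge k$ always. After scaling
distances and costs by a common factor, distinct vertices are at distance at
least $1$. A \emph{tour} is a closed walk from the root, and we identify it with
its set of vertices. A set is \emph{$B$-reachable} if some walk from the root of
length at most $B$ visits all of it.

A non-adaptive policy visits vertices in a fixed order until a stopping rule
fires. To select vertices it has passed, it walks its route a second time, which
at most doubles the distance. This is also the convention of \cite{JLLS20}.

Fix any adaptive policy, and let \OPT be its random total payment. We may assume
that it is deterministic, by fixing its coins. We allow it to end anywhere and to
select visited vertices without returning to them, which only helps it. The
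following fact is all we use about adaptivity.

\begin{fact}\label{fact:indep}
Let $A$ be the set of vertices that the adaptive policy visits in its first $B$
units of travel. Given $A=S$, the outcomes outside $S$ are independent and have
their original distributions. In particular, the event $v\in A$ is independent
of the outcome of $v$.
\end{fact}

\begin{proofof}{Fact~\ref{fact:indep}}
Suppose $A=S$, and change the outcomes outside $S$. The policy sees the same
values and makes the same moves, until it stops or its next move would exceed
$B$. So the event $A=S$ depends only on the outcomes in $S$. The event
$v\notin A$ is a disjoint union of such events with $v\notin S$.
\end{proofof}

\subsection{A Bi-Criteria Algorithm for Orienteering}

We use the following result for the deterministic problem. Any constant in place
of $2$ would do.

\begin{theorem}[Garg \cite{Garg05}]\label{thm:garg}
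Given a rooted metric (zero distances are allowed) and a number $q$, one can
find in polynomial time a tour through at least $q$ points that is at most twice
as long as the shortest such tour.
\end{theorem}

Fix $\epsilon=1/24$. The next lemma is the bi-criteria subroutine of
\cite{JLLS20}. It follows from Theorem~\ref{thm:garg} by rounding, as we show in
Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:tour}
Given $B>0$ and profits $w_v\in[0,1]$, a polynomial-time algorithm $\Tour(B,w)$
finds a tour $\pi$ of length at most $4B$ such that $w(S)\le w(\pi)+\epsilon$
for every $B$-reachable set $S$.
\end{lemma}

\section{Our Approach via Affordable Rewards}\label{sec:approach}

\subsection{The Algorithm}

Consider a phase with budget $B$, and let $W$ consist of the root and the
vertices of all earlier phases. For each scale $j=0,1,2,\dots$ define
\begin{equation}\label{eq:def}
r_v^j=\min\{R_v/2^j,\,1\},\qquad
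X_v^j=r_v^j\cdot\one\big[\,v\notin W\text{ and }C_v\le 2Br_v^j\,\big],\qquad
w_v^j=\E[X_v^j].
\end{equation}
Algorithm~\ref{alg:main} builds a tour $U_j$ from $m=242$ calls to \Tour, each
of which ignores the vertices found by the earlier calls. The scale is
\emph{poor} if some call gains profit at most $\epsilon$, and \emph{rich}
otherwise. The phase keeps the tours of the first poor scale and of the scale
just before it. A poor scale exists because $w^j(V)\to0$ as $j\to\infty$.

\begin{algorithm2e}[ht]
\caption{A non-adaptive algorithm for \Joint}\label{alg:main}
\textbf{Pre-processing stage:}\\
$W\leftarrow\{\depot\}$, and $L\leftarrow$ the least integer $L\ge0$ with
$2^L\ge2\sum_v d(\depot,v)$\;
\For{phase $i=0,\dots,L-1$}{
  $B\leftarrow2^i$ and $U_{-1}\leftarrow\emptyset$\;
  \For{scale $j=0,1,2,\dots$}{
    $U_j\leftarrow\emptyset$\;
    \For{$s=1,\dots,m$}{
      $\pi_s\leftarrow\Tour\big(B,\ (w_v^j\cdot\one[v\notin U_j])_{v\in V}\big)$\;
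      $g_s\leftarrow w^j(\pi_s\setminus U_j)$, then append $\pi_s$ to $U_j$\;
    }
    \lIf{$\min_s g_s\le\epsilon$}{leave the loop over scales}
  }
  $\Pi_i\leftarrow U_{j-1}$ followed by $U_j$, and $W\leftarrow W\cup\Pi_i$\;
}
$\Pi_L\leftarrow$ a round trip from the root to each vertex\;
\BlankLine
\textbf{Probing stage:}\\
\lIf{$R_{\depot}\ge k$ and $C_{\depot}\le1$}{select the root and stop}\label{line:root}
\For{phase $i=0,\dots,L$}{
  traverse $\Pi_i$\;
  $T\leftarrow$ a cheapest set of visited vertices with $R(T)\ge k$, if there is one\;\label{line:cheapest}
  \lIf{$T$ exists and ($C(T)\le7\cdot2^i$ or $i=L$)}{select $T$ and stop}\label{line:stop}
}
\end{algorithm2e}

Each tour $\Pi_i$ has length at most $8m\cdot2^i$, and it depends neither on the
outcomes nor on $k$. For \Reward the stopping rule just asks whether reward $k$
has been collected, and no second walk is needed. For \Cost, the set $T$
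consists of the $k$ cheapest visited vertices.

Let $u_i$ be the probability that the probing stage enters phase $i+1$, for
$-1\le i<L$, and let $u_i^*=\p[\OPT>2^i]$. The theorems follow by summing the
next inequality, which we prove in Section~\ref{sec:proof}.

\begin{lemma}[Key Lemma]\label{lem:key}
For $0\le i<L$ we have $u_i\le u_i^*+u_{i-1}/3$.
\end{lemma}

\subsection{Poor and Rich Scales}

\noindent\textbf{Intuition.}
At a poor scale, a short walk finds almost no profit that we missed. At a rich
scale, our first tour alone is worth as much as any short walk, so the other
tours are surplus.

\begin{lemma}\label{lem:scales}
Let $S$ be $B$-reachable. If scale $j$ is poor then
$w^j(S\setminus U_j)\le1/12$. If it is rich then $w^j(U_j\setminus S)\ge10$.
\end{lemma}

\begin{proofof}{Lemma~\ref{lem:scales}}
By Lemma~\ref{lem:tour}, for every $s$,
\[
w^j\big(S\setminus(\pi_1\cup\dots\cup\pi_{s-1})\big)\le g_s+\epsilon .
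\]
For a poor scale, take $s$ with $g_s\le\epsilon$; the right side is then at most
$1/12$. For a rich scale, take $s=1$ to get
\[
w^j(U_j\setminus S)\ \ge\ (g_1+\dots+g_m)-(g_1+\epsilon)\ \ge\ (m-2)\epsilon\ =\ 10 .
\]
\end{proofof}

\section{The Exchange Argument}\label{sec:proof}

\subsection{Replacing the Adaptive Policy's Selection}

Fix a phase $i<L$, with its budget $B=2^i$, its set $W$ of earlier vertices, and
its first poor scale $j$. Write $U=\Pi_i=U_{j-1}\cup U_j$. Let $A$ be the set of
vertices that the adaptive policy visits in its first $B$ units of travel, so
that $A$ is always $B$-reachable.

\begin{lemma}[Exchange Lemma]\label{lem:exchange}
Fix any outcomes of the vertices in $W$. With probability at least $2/3$ over
the other outcomes, for every $T\subseteq A$ with $C(T)\le B$ there is a set
$T'\subseteq W\cup U$ with $R(T')\ge R(T)$ and $C(T')\le7B$.
\end{lemma}

\noindent\textbf{Intuition.}
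We keep the part of $T$ that we have visited. Since scale $j$ is poor, the rest
of $T$ has reward less than $2^j$. Since scale $j-1$ is rich, we can buy reward
$2^j$ cheaply from vertices that the adaptive policy did not visit.

\begin{proofof}{Lemma~\ref{lem:exchange}}
Fixing the outcomes in $W$ does not affect Fact~\ref{fact:indep} for the other
vertices, and $X_v^j=X_v^{j-1}=0$ on $W$. By that fact and
Lemma~\ref{lem:scales},
\[
\E\big[X^j(A\setminus U)\big]
=\sum_{v\notin U}\p[v\in A]\cdot w_v^j
=\E\big[w^j(A\setminus U)\big]\le\frac1{12}.
\]
By Markov's inequality, with probability at least $5/6$,
\begin{equation}\label{eq:poor}
X^j(A\setminus U)<1/2 .
\end{equation}
If $j\ge1$, then scale $j-1$ is rich. Given $A=S$, the sum
$X^{j-1}(U\setminus S)$ has independent terms in $[0,1]$. Its mean $\mu$ is at
least $10$ by Lemma~\ref{lem:scales}, and its variance is at most $\mu$. By
Chebyshev's inequality it is below $2$ with probability at most
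$\mu/(\mu-2)^2\le10/64<1/6$. So with probability at least $5/6$,
\begin{equation}\label{eq:rich}
X^{j-1}(U\setminus A)\ge2 .
\end{equation}

Assume that \eqref{eq:poor} holds, and that \eqref{eq:rich} holds if $j\ge1$.
This has probability at least $2/3$. Let $T\subseteq A$ have $C(T)\le B$, and
put $\Tout=T\setminus(W\cup U)$. By \eqref{eq:def}, every $v\notin W$ satisfies
$r_v^j\le X_v^j+C_v/(2B)$. Hence
\[
r^j(\Tout)\ \le\ X^j(A\setminus U)+\frac{C(T)}{2B}\ <\ 1 .
\]
So no reward in $\Tout$ is truncated, and $R(\Tout)<2^j$. If $j=0$, this means
$R(\Tout)=0$, and we take $T'=T\setminus\Tout$.

If $j\ge1$, use \eqref{eq:rich} to choose an inclusion-minimal
$P\subseteq U\setminus A$ with $X^{j-1}(P)\ge2$. By minimality,
$X^{j-1}(P)<3$ and $X_v^{j-1}>0$ for all $v\in P$. Then \eqref{eq:def} gives
\[
R(P)\ge2^{j-1}X^{j-1}(P)\ge2^j>R(\Tout)
\qquad\text{and}\qquad
C(P)\le2B\cdot X^{j-1}(P)<6B .
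\]
Since $T\subseteq A$, the set $P$ is disjoint from $T$. We take
$T'=(T\setminus\Tout)\cup P$.
\end{proofof}

\subsection{Proof of Theorems~\ref{thm:reward}, \ref{thm:cost} and~\ref{thm:joint}}

\begin{proofof}{Lemma~\ref{lem:key}}
Whether the algorithm enters phase $i$ depends only on the outcomes in $W$. Fix
outcomes for which it does. If $\OPT\le B$, then the set $T$ selected by the
adaptive policy satisfies $T\subseteq A$, $C(T)\le B$ and $R(T)\ge k$. If the
event of Lemma~\ref{lem:exchange} also holds, the set $T'$ makes the algorithm
stop in phase $i$. So the algorithm goes on only if $\OPT>B$ or that event
fails, and the event fails with conditional probability at most $1/3$. Averaging
over the outcomes in $W$ gives the lemma.
\end{proofof}

\begin{proofof}{Theorems~\ref{thm:reward}, \ref{thm:cost} and~\ref{thm:joint}}
Let \ALG be the total payment of Algorithm~\ref{alg:main}. Leaving the root
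costs at least $1$. So if the algorithm stops in line~\ref{line:root} then
$\ALG\le\OPT$, and otherwise $\OPT\ge1$. In particular,
$u_{-1}\le\p[\OPT\ge1]$.

Each phase $i$ that is entered adds at most $16m\cdot2^i$ to the distance,
counting the second walk. The selected set costs at most $7\cdot2^i$ if the
algorithm stops in a phase $i<L$. It costs at most \OPT if the algorithm stops
in phase $L$, where all vertices have been visited. Therefore
\[
\E[\ALG]\le\E[\OPT]+(16m+7)\,\Phi,
\qquad\text{where }\ \Phi=\sum_{i=0}^{L}2^iu_{i-1}.
\]
Every $z\ge0$ satisfies $\one[z\ge1]+\sum_{i\ge0}2^{i+1}\one[z>2^i]\le4z$. With
Lemma~\ref{lem:key}, this gives
\[
\Phi\ \le\ u_{-1}+\sum_{i=0}^{L-1}2^{i+1}\Big(u_i^*+\frac{u_{i-1}}3\Big)
\ \le\ 4\,\E[\OPT]+\frac23\,\Phi .
\]
Hence $\Phi\le12\,\E[\OPT]$ and $\E[\ALG]\le(192m+85)\,\E[\OPT]$. This bound
holds for arbitrary distributions. We have not tried to optimize the constant.

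Now suppose the distributions are listed explicitly. Then $L$ is polynomial in
the input size. So is the number of scales in a phase, because scale $j$ is poor
once $2^j\ge24\,\E[R(V)]$. Line~\ref{line:cheapest} is trivial when $C_v\equiv0$
and amounts to sorting when $R_v\equiv1$. This proves
Theorems~\ref{thm:reward} and~\ref{thm:cost}.

For Theorem~\ref{thm:joint}, line~\ref{line:cheapest} is a deterministic minimum
knapsack problem, for which a feasible set of at most twice the minimum cost can
be found in polynomial time \cite{CS15}. Use such a set, and replace $7$ by $14$
in line~\ref{line:stop}. The algorithm still stops whenever some visited set has
reward at least $k$ and cost at most $7\cdot2^i$, so Lemma~\ref{lem:key} is
unchanged. The bound on the selection cost doubles.
\end{proofof}

\appendix

\section{Missing Proof in Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proofof}{Lemma~\ref{lem:tour}}
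Let $N=n/\epsilon$. Form a metric consisting of the root and
$\lfloor Nw_v\rfloor$ co-located copies of each vertex $v$. For each $q$ from
$0$ to the total number of copies, which is at most $nN$, apply
Theorem~\ref{thm:garg} to find a tour through the root and at least $q$ copies.
Among the tours of length at most $4B$, let $\pi$ be the one with the largest
$q$. The value $q=0$ always qualifies.

If $S$ is $B$-reachable, then a tour of length at most $2B$ visits all
$q_S=\sum_{v\in S}\lfloor Nw_v\rfloor\ge Nw(S)-n$ copies of its vertices. So the
tour found for $q_S$ has length at most $4B$, and $\pi$ visits at least $q_S$
copies. Viewed as a tour in $V$, it has $w(\pi)\ge q_S/N\ge w(S)-\epsilon$.
\end{proofof}

\end{document}
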